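\documentclass[12pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\def\Ext{\operatorname{Ext}}
\def\dens{\operatorname{dens}}
\def\dist{\operatorname{dist}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}

\title[Stability constants and $\mathcal K$-spaces]{Stability constants, $\mathcal K$-spaces and Hausdorff spaces of extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a real Banach space $X$ admits a Banach space $Y$ for which $\Ext(X,Y)$ is nonzero and Hausdorff if and only if $X$ is an infinite-dimensional $\mathcal K$-space. The space $Y$ can be taken separable and depending only on a bound for the $\mathcal K$-space constant of $X$, while no single $Y$ serves for all $X$. The necessity solves a problem of Kalton and Ostrovskii: every $\mathcal K_0$-space is a $\mathcal K$-space. We also determine the convex sets for which the problem of Laczkovich and Paulin on stability constants has a negative answer, and we show that for real functions the answer is always affirmative.
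\end{abstract}

\maketitle

\section{Introduction}

This paper determines the Banach spaces $X$ for which $\Ext(X,Y)$ can be nonzero and Hausdorff, and settles along the way a problem from \cite{ko}. We begin by describing the questions and the answers. Definitions are collected in Section~\ref{back}.

The space $\Ext(X,Y)$ of exact sequences of quasi-Banach spaces $0\to Y\to Z\to X\to 0$ carries a natural linear topology, introduced by Cabello S\'anchez and Castillo in \cite{long}. In \cite{cc} the same authors showed that it is Hausdorff exactly when the approximation constant $K_0(X,Y)$ for \emph{bounded} quasilinear maps is finite. They deduced that $\Ext(X,c_0)$ is nonzero and Hausdorff when $X$ is a nonseparable, weakly compactly generated $\mathcal K$-space, and they asked for further examples. We shall see that the first two hypotheses on $X$ can be dropped, provided $c_0$ is replaced by another separable space, and that the third cannot. Our main result (Theorem~\ref{main}) reads:
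\begin{quote}
\emph{Given a Banach space $X$, there is a Banach space $Y$ such that $\Ext(X,Y)$ is nonzero and Hausdorff if and only if $X$ is an infinite-dimensional $\mathcal K$-space. In that case $Y$ can be chosen to be a separable $\mathcal L_\infty$-space depending only on a bound for $K(X,\R)$.}
\end{quote}
Nothing is assumed about the size, the subspaces or the approximation properties of $X$. Thus $X$ may be $\ell_2$, $C[0,1]$, $\ell_\infty$ or any infinite-dimensional quotient of an $\mathcal L_\infty$-space. The dependence of $Y$ on the bound is unavoidable: by Theorem~\ref{nosingle}, no Banach space serves for all infinite-dimensional $\mathcal K$-spaces at once.

The ``only if'' part rests on a question of Kalton and Ostrovskii \cite[before Theorem~3.7]{ko}: does $K_0(X,\R)<\infty$ imply $K(X,\R)<\infty$ for Banach spaces? This was known under the bounded approximation property (BAP), and it is false for quasi-Banach spaces; see \cite[Section~7]{cc}. We prove it for all Banach spaces. In place of finite rank operators, we use random sampling to turn an unbounded function into a bounded one.

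The arguments work on arbitrary convex sets, which is the setting of Laczkovich and Paulin \cite{lp}. Their problem is whether the stability of bounded approximately affine functions $D\to Y$ implies that of the unbounded ones, and the examples of \cite{cc} show that it need not. We prove that it does when $Y=\R$, and we characterize the sets $D$ for which it fails for some $Y$.

The paper is arranged as follows. Section~\ref{back} is preliminary and Section~\ref{real} deals with real functions. Section~\ref{comp}, which is independent of it, contains a compactness estimate for functions with values in the spaces of Bourgain and Pisier \cite{bp}. The examples and the main theorem are in Section~\ref{count}. Section~\ref{pos} gives restrictions on the second variable, and Section~\ref{stab} returns to the problem of Laczkovich and Paulin.

\section{Background on quasilinear maps and approximately affine functions}\label{back}

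\subsection{Notation}
All linear spaces are real, convex sets are nonempty, and $X,Y$ are Banach spaces. We write $B_X$ for the closed unit ball and $\mathfrak L(X,Y)$ for the space of operators. A space is $\mathcal L_{\infty,\lambda}$ if each finite-dimensional subspace lies in a subspace which is $\lambda$-isomorphic to some $\ell_\infty^m$, and $\mathcal L_\infty$ if this holds for some $\lambda$. For a bounded subset $A$ of a Banach space, $\chi(A)$ is the infimum of those $r$ such that finitely many balls of radius $r$ cover $A$.

\subsection{Quasilinear maps}
A homogeneous map $F:X\to Y$ is quasilinear if
$$\|F(x+y)-F(x)-F(y)\|\le Q(\|x\|+\|y\|)\qquad(x,y\in X)$$
for some $Q$, the least of which is $Q(F)$. It is trivial if it is the sum of a linear map and a homogeneous map bounded on $B_X$. We identify $\Ext(X,Y)$ with the space of quasilinear maps modulo the trivial ones, with the seminorm $Q[F]=\inf\{Q(G): G-F\text{ is trivial}\}$.

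The constant $K(X,Y)$ is the infimum of those $C$ such that every quasilinear $F$ admits a linear map $L$ with $\|F(x)-L(x)\|\le CQ(F)\|x\|$ for all $x$. If only maps $F$ bounded on $B_X$ are considered one gets $K_0(X,Y)$. We use two known facts:
\begin{itemize}
\item $\Ext(X,Y)=0$ if and only if $K(X,Y)<\infty$ \cite[Proposition~3.3]{kalton}.
\item $\Ext(X,Y)$ is Hausdorff if and only if $K_0(X,Y)<\infty$ \cite[Theorem~2]{cc}.
\end{itemize}
One calls $X$ a $\mathcal K$-space if $K(X,\R)<\infty$, and a $\mathcal K_0$-space if $K_0(X,\R)<\infty$. Spaces of nontrivial type \cite[Theorem~2.6]{kalton} and quotients of $\mathcal L_\infty$-spaces \cite[Theorem~6.5]{kr} are $\mathcal K$-spaces.

\subsection{Approximately affine functions}
Let $D$ be a convex subset of a linear space. A function $f:D\to Y$ is $\delta$-affine if
$$\|f(tx+(1-t)y)-tf(x)-(1-t)f(y)\|\le\delta\qquad(x,y\in D,\ 0\le t\le1).$$
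The constant $A(D,Y)$ is the infimum of those $C$ such that every $1$-affine function is within uniform distance $C$ of an affine one, and $A_0(D,Y)$ is its analogue for bounded functions. Call $f$ trivial if it is the sum of an affine function and a bounded one. Clearly, if all $1$-affine functions are trivial then $A(D,Y)=A_0(D,Y)$, and the same remark applies to $K$ and $K_0$. A quasilinear map $F$ is $Q(F)$-affine on $B_X$, and by \cite[Proposition~2]{cc}
\begin{equation}\label{KA}
\begin{aligned}
K(X,Y)&\le A(B_X,Y)\le 3+6K(X,Y),\\
K_0(X,Y)&\le A_0(B_X,Y)\le 3+6K_0(X,Y).
\end{aligned}
\end{equation}
Since lines are $1$-complemented, $A_0(D,\R)\le A_0(D,Y)$ and $K_0(X,\R)\le K_0(X,Y)$ whenever $Y\ne0$.

Let $V\subset\ell_1(D)$ be the space of finitely supported measures on $D$, let $e_x$ be the unit mass at $x$, and put $\langle f,\nu\rangle=\sum_x\nu(x)f(x)$. We write $\bar\mu$ for the barycentre of a probability $\mu\in V$ and set
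$$M(f)=\sup\{\|f(\bar\mu)-\langle f,\mu\rangle\|:\mu\in V\text{ is a probability}\}.$$
Composing with norm one functionals we see that
\begin{equation}\label{many}
M(f)\le 2\delta A(D,\R)\quad\text{if $f:D\to Y$ is $\delta$-affine and $A(D,\R)<\infty$.}
\end{equation}
Let $N_0=\{\nu\in V:\sum\nu(x)=0,\ \sum\nu(x)x=0\}$ and let $N$ be its closure in $\ell_1(D)$. A function is affine if and only if it annihilates $N_0$. So the dual of $\ell_1(D)/N$ is the space $\mathcal A_b(D)$ of bounded affine real functions, with the sup norm.

\begin{lemma}\label{lin}
If $f:D\to Y$ has $M(f)<\infty$, then $\nu\mapsto\langle f,\nu\rangle$ is bounded on $N_0$. If this operator extends to an operator $\ell_1(D)\to Y$, then $f$ is trivial.
\end{lemma}

\begin{proof}
Each $\nu\in N_0$ equals $\frac12\|\nu\|(\mu-\mu')$ for two probabilities with the same barycentre, whence $\|\langle f,\nu\rangle\|\le M(f)\|\nu\|$. If $U$ is an extension, then $g(x)=Ue_x$ is bounded and $f-g$ annihilates $N_0$.
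\end{proof}

\subsection{Push-outs and amalgams}
Let $S$ be a subspace of a finite-dimensional space $P$ and let $u:S\to E$ be an operator with $\|u\|\le1$. The push-out is the space
$$E'=(P\oplus_1E)/\{(s,-us):s\in S\}.$$
It contains $E$ isometrically, $E'/E=P/S$, and the natural map $j:P\to E'$ is a contraction extending $u$. If $\|us\|\ge\gamma\|s\|$ on $S$, where $\gamma\le1$, then $\|jp\|\ge\gamma\|p\|$ on $P$. If $v:P\to W$ and $w:E\to W$ are operators with $v|_S=wu$, then $w$ has an extension $w'$ to $E'$ such that $w'j=v$ and $\|w'\|\le\max(\|v\|,\|w\|)$. This is Kislyakov's device, on which \cite{bp} is based; see also \cite[Section~2]{la}.

Similarly, if the Banach spaces $U_i$ have a common closed subspace $E$, their amalgam over $E$ is the quotient of $(\bigoplus U_i)_{\ell_1}$ by $\{(x_i):x_i\in E,\ \sum x_i=0\}$. It contains every $U_i$ isometrically, with the copies of $E$ identified. Operators $U_i\to W$ of norm at most $r$ which agree on $E$ have a common extension of norm at most $r$.

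\section{Approximation constants for real functions}\label{real}

\begin{theorem}\label{scalar}
$A(D,\R)=A_0(D,\R)$ for every convex set $D$.
\end{theorem}

\begin{proof}
We may assume that $A_0(D,\R)$ is finite. Fix $C>\max(1,A_0(D,\R))$ and let $f:D\to\R$ be $1$-affine. We show that $M(f)\le360C$. By Lemma~\ref{lin} and the Hahn-Banach theorem $f$ is then trivial, which suffices.

Let $\mu\in V$ be a probability. After translating $D$ and adding a constant to $f$ we have $\bar\mu=0\in D$ and $f(0)=0$. We must prove that $|\langle f,\mu\rangle|\le360C$. Put $\theta=1/(8C)$.

\emph{Step 1. What the hypothesis says about $\mu$.} For a finitely supported positive measure $\sigma$ on $D\times D$, let $\sigma_1,\sigma_2,\sigma_0$ be its images under the maps sending $(x,y)$ to $x$, $y$ and $(x+y)/2$. Put $\partial\sigma=\sigma_1+\sigma_2-2\sigma_0$. The set
$$\Gamma=\{\partial\sigma-\partial\tau:\|\sigma\|+\|\tau\|\le1/4\}\subset V$$
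is convex and symmetric. Suppose $g\in V^*=\ell_\infty(D)$ is bounded by $1/4$ on $\Gamma$, so that $|g(x)+g(y)-2g(\frac{x+y}2)|\le1$ for all $x,y$. Then $g$ is $1$-affine. Indeed, the bounded function $h(t)=g(tx+(1-t)y)-tg(x)-(1-t)g(y)$ vanishes at $0$ and $1$, and each $t\in[0,1]$ is the midpoint of one of these and a point of $[0,1]$; hence $2\sup|h|\le\sup|h|+1$.

Thus $g$ is within $C$ of an affine function, and $|\langle g,\theta(\mu-e_0)\rangle|\le2C\theta=1/4$. By the bipolar theorem $\theta(\mu-e_0)$ is in the norm closure of $\Gamma$. So, given $0<\e<1/4$, there are $\sigma,\tau$ with $\|\sigma\|+\|\tau\|\le1/4$ and positive $\rho,\rho'\in V$ with $\|\rho\|+\|\rho'\|<\e$ such that
\begin{equation}\label{identity}
\theta\mu+2\sigma_0+\tau_1+\tau_2+\rho'=\sigma_1+\sigma_2+2\tau_0+\rho+\theta e_0.
\end{equation}
Both sides have mass less than $1$. It is useless to integrate $f$ against (\ref{identity}), since $f$ may be huge on the supports of $\rho$ and $\rho'$.

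\emph{Step 2. Sampling.} Fix $m\ge1$. Given a positive $\nu\in V$ with $\|\nu\|\le1$, let $\xi_1,\dots,\xi_m$ be independent random points of $D$ with law $\nu+(1-\|\nu\|)e_0$, let $\bar\xi$ be their arithmetic mean, and put
$$H_m(\nu)=\E\Big[f(\bar\xi)-\frac1m\sum_{i=1}^mf(\xi_i)\Big].$$
This number does not depend on $\nu(0)$. We claim that:
\begin{itemize}
\item[(i)] $|H_m(\nu)|\le m^2\|\nu\|$;
\item[(ii)] $|H_m(\nu+\nu')-H_m(\nu)-H_m(\nu')|\le4$ if $\|\nu\|+\|\nu'\|\le1$;
\item[(iii)] $|H_m(\sigma_1)+H_m(\sigma_2)-2H_m(\sigma_0)|\le4$ if $\|\sigma\|\le1$.
\end{itemize}

By induction on $m$, the expression in brackets has modulus at most $m-1$. It vanishes unless some $\xi_i$ is nonzero, an event of probability at most $m\|\nu\|$. This gives (i).

For (ii), take independent pairs $(\xi_i,\xi_i')$ with law
$$\nu\otimes e_0+e_0\otimes\nu'+(1-\|\nu\|-\|\nu'\|)\,e_0\otimes e_0$$
and let $\zeta_i=\xi_i+\xi_i'\in D$. The samples $(\xi_i)$, $(\xi_i')$, $(\zeta_i)$ compute $H_m(\nu)$, $H_m(\nu')$, $H_m(\nu+\nu')$, and $f(\zeta_i)=f(\xi_i)+f(\xi_i')$. The pairs $\bar\zeta,0$ and $\bar\xi,\bar\xi'$ have the same midpoint, so $|f(\bar\zeta)-f(\bar\xi)-f(\bar\xi')|\le4$.

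For (iii), take independent pairs $(\xi_i,\xi_i')$ with law $\sigma+(1-\|\sigma\|)\,e_0\otimes e_0$ and let $\zeta_i=(\xi_i+\xi_i')/2$. Then $|f(\xi_i)+f(\xi_i')-2f(\zeta_i)|\le2$ for each $i$, and also $|f(\bar\xi)+f(\bar\xi')-2f(\bar\zeta)|\le2$.

\emph{Step 3. Two limits.} Apply $H_m$ to (\ref{identity}), discarding $\theta e_0$. Counting repetitions, there are six summands on the left and five on the right. Using (ii) nine times, (iii) twice, and (i) for $\rho$ and $\rho'$, we obtain $|H_m(\theta\mu)|\le44+m^2\e$. The left-hand side does not depend on $\e$. Hence, for the sample associated with $\theta\mu$,
\begin{equation}\label{44}
|\E f(\bar\xi)-\theta\langle f,\mu\rangle|=|H_m(\theta\mu)|\le44\qquad\text{for all }m.
\end{equation}
The law $p=\theta\mu+(1-\theta)e_0$ has barycentre $0$, and $|f|$ is bounded by some $c$ on the convex hull $D_0$ of its finite support. Fix $0<t<1$. By the law of large numbers, with probability tending to $1$ as $m\to\infty$ each point $x$ of the support occurs in the sample with frequency at least $(1-t)p(x)$. In that case $\bar\xi=(1-t)0+tz$ with $z\in D_0$, so $|f(\bar\xi)|\le1+tc$. As $t$ is arbitrary, $\limsup_m|\E f(\bar\xi)|\le1$. Now (\ref{44}) yields $|\langle f,\mu\rangle|\le45/\theta=360C$.
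\end{proof}

In view of (\ref{KA}), the case $D=B_X$ answers the question of Kalton and Ostrovskii.

\begin{corollary}\label{K0}
$K(X,\R)=K_0(X,\R)$ for every Banach space $X$. Consequently, if $\Ext(X,Y)$ is Hausdorff for some Banach space $Y\ne0$, then $X$ is a $\mathcal K$-space.\hfill$\square$
\end{corollary}

\section{A compactness estimate}\label{comp}

The finiteness of $A(D,\R)$ will be exploited through the entropy function
$$R(y)=\sum_{i=1}^ny_i\log\frac{\|y\|}{|y_i|}\qquad(y\in\ell_1^n),$$
where terms with $y_i=0$ are omitted. This is a form of the function used to show that $\ell_1$ is not a $\mathcal K$-space; see \cite{ribe,kalton,kp}. It is homogeneous, $|R(y)|\le\|y\|\log n$, and $Q(R)\le2$.

To check the last bound write $R(y)=(\sum y_i)\log\|y\|-\sum\omega(y_i)$, where $\omega(t)=t\log|t|$ satisfies $|\omega(s+t)-\omega(s)-\omega(t)|\le(|s|+|t|)\log2$. When computing $R(y+y')-R(y)-R(y')$ we may replace $\log\|\cdot\|$ by $\log(\|\cdot\|/r)$, with $r=\|y\|+\|y'\|$. Each of the three resulting terms has modulus at most $r/e$, so $Q(R)\le\log2+3/e<2$.

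It follows that $R$ is $2c$-affine on the ball of radius $c$ and that
\begin{equation}\label{R}
|R(y)-R(y')|\le\|y-y'\|\log n+6c\qquad(\|y\|,\|y'\|\le c).
\end{equation}

\begin{lemma}\label{tail}
Suppose $A(D,\R)\le\kappa<\infty$ and let $g:D\to(\bigoplus_kE_k)_{\ell_1}$ be bounded and $\delta$-affine, where the $E_k$ are Banach spaces. Then
$$\lim_{n\to\infty}\ \sup_{x\in D}\sum_{k>n}\|g(x)_k\|\le4\kappa\delta.$$
\end{lemma}

\begin{proof}
Let $c=\sup\|g(x)\|$ and let $a>0$ be smaller than the limit. There are points $x_1,x_2,\dots$ and disjoint finite sets $I_1,I_2,\dots$ such that $\sum_{k\in I_i}\|g(x_i)_k\|>a$. Take functionals $\varphi_i$ of norm at most $1$, supported on $I_i$, with $\varphi_i(g(x_i))=a$. Note that $\sum_i|\varphi_i(v)|\le\|v\|$ for every $v$.

Fix $n\ge2$ and $0<\e<a$. We use a finite form of Rosenthal's disjointification argument. The average of
$$\sum_{i,l\in J,\ i\ne l}|\varphi_l(g(x_i))|$$
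over the $n$-element subsets $J$ of $\{1,\dots,r\}$ is at most $cn^2/(r-1)$. So the sum is less than $\e$ for some $J$, which we relabel as $\{1,\dots,n\}$. The function $G=(\varphi_l\circ g)_{l\le n}:D\to\ell_1^n$ is $\delta$-affine and $\|G(x_i)-ae_i\|<\e$ for $i\le n$; in particular these points are distinct. Redefine $G$ at them so that $G(x_i)=ae_i$. Now $G$ is $\delta'$-affine, with $\delta'=\delta+2\e$, and still bounded by $c$.

By (\ref{R}), the real function $R\circ G$ is $(\delta'\log n+8c)$-affine, and it vanishes at $x_1,\dots,x_n$. Let $x=\frac1n\sum x_i$ and $y=\frac an\sum e_i$. Applying (\ref{many}) to $R\circ G$ and to $G$ we get
$$|R(G(x))|\le2\kappa(\delta'\log n+8c),\qquad\|G(x)-y\|\le2\kappa\delta'.$$
Since $R(y)=a\log n$, another use of (\ref{R}) gives
$$a\log n\le4\kappa(\delta+2\e)\log n+(16\kappa+6)c.$$
Divide by $\log n$ and let $n\to\infty$ and $\e\to0$.
\end{proof}

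Let $0<\eta<1$. We say that $Z$ is an \emph{$\eta$-limit} if it is the completion of an increasing union of finite-dimensional spaces $0=Z_0\subset Z_1\subset\cdots$, where $Z_k$ is the push-out of an inclusion $S_k\subset P_k$ and an operator $u_k:S_k\to Z_{k-1}$ with $\|u_k\|\le\eta$. These are the limits of $\eta$-admissible embeddings of Bourgain and Pisier, who proved that they have the Schur property \cite[Theorem~1.6]{bp}. Their resemblance to $\ell_1$-sums for small $\eta$ has recently been used by Su\'arez \cite{suarez} for a different purpose. Here it allows us to transfer Lemma~\ref{tail}. The point of the next estimate is that it does not involve the bound of $f$.

\begin{proposition}\label{compact}
Let $\kappa\ge1$ and let $Z$ be an $\eta$-limit with $\eta\le1/(24\kappa)$. If $A(D,\R)\le\kappa$ and $f:D\to Z$ is bounded and $\delta$-affine, then $\chi(f(D))\le10\kappa\delta$.
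\end{proposition}

\begin{proof}
Let $j_k:P_k\to Z_k$ be the push-out maps and $P=(\bigoplus P_k)_{\ell_1}$. Define $j:P\to Z$ by $jp=\sum j_kp_k$. Each $Z_n$ is an isometric quotient of the first $n$ summands, so $j$ maps the open unit ball onto the open unit ball. Let $\pi:P\to(\bigoplus P_k/S_k)_{\ell_1}$ be the natural map. We compare $j$ and $\pi$ through two inequalities, valid for every $n$:
\begin{align}
\dist(jp,Z_n)&\le\sum_{k>n}\|(\pi p)_k\|+2\eta\|p\|,\label{up}\\
(1-\eta)\|\pi p\|&\le\dist(jp,Z_n)+\eta\|p\|\quad\text{if $p_k=0$ for $k\le n$.}\label{low}
\end{align}

If $s\in S_k$ is nearest to $p_k$, then $\|s\|\le2\|p_k\|$ and $\|j_kp_k\|\le\|p_k-s\|+\|u_ks\|$. Summing over $k>n$ gives (\ref{up}).

For (\ref{low}), choose $\varphi_k\in P_k^*$ vanishing on $S_k$, with $\|\varphi_k\|\le1-\eta$ and $\varphi_k(p_k)=(1-\eta)\|(\pi p)_k\|$. We build a functional $z^*$ of norm at most $1$, starting with $z^*=0$ on $Z_n$. Once it is defined on $Z_{k-1}$, extend $z^*u_k$ to $\psi_k\in P_k^*$ with $\|\psi_k\|\le\eta$. The push-out property extends $z^*$ to $Z_k$ so that $z^*j_k=\varphi_k+\psi_k$ and the norm is still at most $1$. In the limit,
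$$\dist(jp,Z_n)\ge z^*(jp)\ge(1-\eta)\|\pi p\|-\eta\|p\|.$$

Now observe that $\chi(f(D))=\lim_n\sup_x\dist(f(x),Z_n)$. Take $a>\chi(f(D))$ and $n_0$ with $\dist(f(x),Z_{n_0})<a$ for all $x$. For each $x$ choose $p(x)\in P$ such that $\|p(x)\|<a$ and $f(x)-jp(x)\in Z_{n_0}$. We may delete its first $n_0$ coordinates. Every vector
$$p(tx+(1-t)y)-tp(x)-(1-t)p(y)$$
has norm at most $2a$, and its image under $j$ is within $\delta$ of $Z_{n_0}$. By (\ref{low}), the bounded function $x\mapsto\pi p(x)$ is $(\delta+2\eta a)/(1-\eta)$-affine. Lemma~\ref{tail} and (\ref{up}) then give
$$\chi(f(D))\le\frac{4\kappa(\delta+2\eta a)}{1-\eta}+2\eta a\le5\kappa\delta+12\kappa\eta a\le5\kappa\delta+\frac a2.$$
Letting $a$ decrease to $\chi(f(D))$ ends the proof.
\end{proof}

\section{Counterexamples}\label{count}

We shall need the Josefson-Nissenzweig theorem: the dual of every infinite-dimensional Banach space contains a weak* null sequence of norm one functionals \cite[Chapter~XII]{diestel}.

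\begin{example}\label{ex}
For each $\kappa\ge1$ there is a separable $\mathcal L_\infty$-space $Y_\kappa$ such that, for every convex set $D$ with $A(D,\R)\le\kappa$:
\begin{itemize}
\item[(a)] $A_0(D,Y_\kappa)\le1200\kappa^2$.
\item[(b)] If $\mathcal A_b(D)$ is infinite-dimensional, then $A(D,Y_\kappa)=\infty$.
\end{itemize}
\end{example}

\begin{proof}
Put $\eta=1/(24\kappa)$ and $\lambda=2/\eta=48\kappa$. We carry out the construction of \cite{bp} inside the kernel of a quotient map onto $c_0$. Let $(w_k)$ enumerate the finitely supported sequences with entries in $\{0,\pm1\}$. We define spaces $Z_k$ and compatible contractions $q:Z_k\to c_0$, starting from $Z_0=0$, and we write $E_k=Z_k\cap\ker q$.

Given $Z_{k-1}$, choose $m_k$, a subspace $S_k\subset\ell_\infty^{m_k}$ and an isomorphism $u_k$ of $S_k$ onto $E_{k-1}$ with $\frac\eta2\|s\|\le\|u_ks\|\le\eta\|s\|$. Regard $S_k$ as a subspace of $P_k=\ell_\infty^{m_k}\oplus_1\R$ and let $Z_k$ be the push-out of this inclusion and $u_k:S_k\to Z_{k-1}$. Since $qu_k=0$, we can extend $q$ to a contraction on $Z_k$ by $qj_k(v,t)=tw_k$.

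We obtain an $\eta$-limit $Z$ and a contraction $q:Z\to c_0$. Set $Y_\kappa=\ker q$. A finitely supported element of $B_{c_0}$ is a convex combination of the $w_k$, so it has a preimage of norm at most $1$ in $\bigcup Z_k$. Hence $q$ maps the open unit ball onto the open unit ball. It also follows that $\bigcup E_k$ is dense in $Y_\kappa$: if $z\in Z_k$ is close to $y\in Y_\kappa$, then $qz$ is small and finitely supported, and we may subtract from $z$ a small preimage of $qz$. The space $W_k=j_k(\ell_\infty^{m_k})$ is $\lambda$-isomorphic to $\ell_\infty^{m_k}$ and $E_{k-1}\subset W_k\subset E_k$. Thus $Y_\kappa$ is a separable $\mathcal L_\infty$-space.

(a) Let $f:D\to Y_\kappa$ be bounded and $1$-affine. By Proposition~\ref{compact}, $f(D)$ is a finite union of sets of diameter at most $21\kappa$. So there is $k$ such that $\dist(f(x),W_k)\le22\kappa$ for all $x$. Let $\beta:\ell_\infty^{m_k}\to W_k$ be the restriction of $j_k$, and extend $\beta^{-1}$ to $\alpha:Y_\kappa\to\ell_\infty^{m_k}$ with $\|\alpha\|\le\lambda$. As $\beta\alpha$ is a projection onto $W_k$,
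$$\|f(x)-\beta\alpha f(x)\|\le22\kappa(1+\lambda).$$
Each coordinate of $\alpha f$ is a $\lambda$-affine real function, so $\alpha f$ is within $2\kappa\lambda$ of an affine function $a:D\to\ell_\infty^{m_k}$. Therefore
$$\|f(x)-\beta a(x)\|\le22\kappa(1+\lambda)+2\kappa\lambda\le1200\kappa^2.$$

(b) The Josefson-Nissenzweig theorem, applied to $\ell_1(D)/N$, provides affine functions $a_n:D\to\R$ of sup norm $1$ which tend to $0$ pointwise. For $t\in\ell_\infty$ define a bounded affine function $T_t:D\to c_0$ by $T_t(x)=(t_na_n(x))_n$. Clearly $\chi(T_t(D))\ge\limsup|t_n|$.

Let $B:c_0\to Z$ be a homogeneous section of $q$ with $\|B(w)\|\le2\|w\|$, and let $L$ be a linear section. Then $\Omega=B-L:c_0\to Y_\kappa$ is quasilinear with $Q(\Omega)\le4$, and $\Omega\circ T_t$ is $4\|t\|$-affine. We claim:
\begin{itemize}
\item[$(*)$] If $h:D\to Y_\kappa$ is $\delta$-affine and $\Omega\circ T_t-h$ is trivial, then $\limsup|t_n|\le10\kappa\delta$.
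\end{itemize}
Indeed, write $\Omega\circ T_t-h=a+g$, where $a,g:D\to Y_\kappa$, $a$ is affine and $g$ is bounded. The function
$$f=B\circ T_t-g=h+a+L\circ T_t:D\longrightarrow Z$$
is bounded by the first expression and $\delta$-affine by the second, and $qf=T_t$. So $\chi(T_t(D))\le\chi(f(D))\le10\kappa\delta$ by Proposition~\ref{compact}.

Taking $h=0$ and $t=(1,1,\dots)$ in $(*)$ we see that $\Omega\circ T_t$ is not trivial.
\end{proof}

\begin{theorem}\label{main}
For a Banach space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $\Ext(X,Y)$ is nonzero and Hausdorff for some Banach space $Y$.
\item[(b)] $\Ext(X,Y)$ is nonzero and Hausdorff for some separable $\mathcal L_\infty$-space $Y$.
\item[(c)] $X$ is an infinite-dimensional $\mathcal K$-space.
\end{itemize}
More precisely, if $X$ is infinite-dimensional and $3+6K(X,\R)\le\kappa<\infty$, then $K_0(X,Y_\kappa)\le1200\kappa^2$ and $\Ext(X,Y_\kappa)$ contains an isomorphic copy of $\ell_\infty/c_0$.
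\end{theorem}

\begin{proof}
Obviously (b) implies (a). If (a) holds, then $Y\ne0$ and $X$ is a $\mathcal K$-space by Corollary~\ref{K0}. It is infinite-dimensional because quasilinear maps on finite-dimensional spaces are bounded. It remains to prove the last assertion, which shows that (c) implies (b).

By (\ref{KA}), Example~\ref{ex} applies to $D=B_X$ and gives the bound for $K_0(X,Y_\kappa)$. In the proof of its part (b) we may take $(a_n)$ to be a normalized weak* null sequence of $X^*$. Then each $T_t$ is an operator $X\to c_0$, and $\Omega\circ T_t$ is quasilinear with constant at most $4\|t\|$. The map $t\mapsto[\Omega\circ T_t]$ is linear, because $\Omega$ is quasilinear, and it vanishes on finitely supported sequences. Together with $(*)$, this yields
$$\frac1{10\kappa}\limsup_n|t_n|\le Q[\Omega\circ T_t]\le4\limsup_n|t_n|,$$
so it induces an isomorphic embedding of $\ell_\infty/c_0$ into $\Ext(X,Y_\kappa)$.
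\end{proof}

\section{``Positive'' results}\label{pos}

One would like to have a single space in place of the family $(Y_\kappa)$. We show that there is none. Recall that $Y$ is separably injective if it is complemented in every Banach space $Z\supset Y$ with $Z/Y$ separable.

\begin{theorem}\label{nosingle}
Let $Y$ be a Banach space and $\mathfrak m=\max(\aleph_0,\dens Y)$. Suppose $\Ext(X,Y)$ is Hausdorff for every $\mathcal K$-space $X$ with $\dens X\le\mathfrak m$. Then $Y$ is separably injective, and $\Ext(X,Y)=0$ for every separable $\mathcal K$-space $X$.
\end{theorem}

\begin{proof}
Call a Banach space small if its density is at most $\mathfrak m$. All projections below are onto $Y$.

\emph{Step 1. For each $\lambda\ge1$ there is $c(\lambda)\ge1$ such that, if $Y$ is complemented in $Z$ and $Z/Y$ is isometric to a quotient of a small $\mathcal L_{\infty,\lambda}$-space, then $Z$ admits a projection of norm at most $c(\lambda)$.}

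The constants $K_0(X,Y)$ are uniformly bounded when $X$ runs over those quotients. Otherwise take $X_n$ with $K_0(X_n,Y)\to\infty$. Their $c_0$-sum $X$ is a quotient of a small $\mathcal L_\infty$-space, hence a small $\mathcal K$-space. Each $X_n$ is $1$-complemented in it, so $K_0(X,Y)=\infty$, against the hypothesis.

Now let $X=Z/Y$. Let $s:X\to Z$ be a bounded linear section of the quotient map and $B$ a homogeneous section bounded by $2$ on $B_X$. The map $B-s:X\to Y$ is bounded and $Q(B-s)\le4$, so on $B_X$ it is within $4K_0(X,Y)+1$ of a linear map $L$. Then $s+L$ is a linear section, and the associated projection has norm at most $4K_0(X,Y)+4$.

\emph{Step 2. There is $C$ such that every small space $Z$ in which $Y$ is complemented admits a projection of norm at most $C$.}

Put $c=c(1)$. Applying Step~1 to push-outs, in which $Y$ has finite codimension, we see that every operator $v$ from a subspace of $\ell_\infty^m$ to $Y$ extends to $\ell_\infty^m$ with norm at most $c\|v\|$.

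We enlarge $Z$ in the manner of Bourgain and Pisier (compare \cite{la,cs}). Let $Z^0=Z$. Given $Z^k$, fix a dense subset of size at most $\mathfrak m$. For each subspace $E$ spanned by finitely many of its points, choose $S\subset\ell_\infty^m$ and an isomorphism $u$ of $S$ onto $E$ with $\|s\|/(2c)\le\|us\|\le\|s\|/c$. In the push-out of $S\subset\ell_\infty^m$ and $u:S\to Z^k$, the space $E$ lies in a $2c$-isomorphic copy of $\ell_\infty^m$. Let $Z^{k+1}$ be the amalgam of all these push-outs over $Z^k$. By the usual perturbation argument, the completion $Z'$ of $\bigcup Z^k$ is a small $\mathcal L_{\infty,3c}$-space.

Every operator $p:Z^k\to Y$ extends to $Z^{k+1}$ with the same norm, because each $pu$ extends to $\ell_\infty^m$ with norm at most $c\|pu\|\le\|p\|$. So $Y$ is complemented in $Z'$, and $C=c(3c)$ works.

\emph{Step 3. $Y$ is separably injective.}

Let $Z/Y$ be separable. Choose an increasing sequence of subspaces $E_n\supset Y$ with $\dim E_n/Y<\infty$ whose union is dense in $Z$. Let $\mathcal U_n$ be the class of small spaces $U\supset E_n$ in which $Y$ is complemented; it contains $E_n$. For $U\in\mathcal U_n$, let $\Pi_n(U)$ be the closure in $\mathfrak L(E_n,Y)$ of the set of restrictions of projections on $U$ of norm at most $C$. It is nonempty by Step~2. Put $\Pi_n=\bigcap_{U\in\mathcal U_n}\Pi_n(U)$.

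We claim that $\Pi_n=\Pi_n(U^n)$ for some $U^n\in\mathcal U_n$. The projections on $E_n$ form a metric space of density at most $\mathfrak m$, so $\Pi_n=\bigcap_i\Pi_n(U_i)$ for a family of at most $\mathfrak m$ spaces $U_i\in\mathcal U_n$. Let $U^n$ be their amalgam over $E_n$. It is small and contains every $U_i$, so we only have to check that $Y$ is complemented in it. Fix a projection $p$ on $E_n$ and projections $p_i$ on $U_i$ with $\|p_i\|\le C$. The operator $p-p_i|_{E_n}$ vanishes on $Y$, so its rank is at most $d=\dim E_n/Y$. Hence it has an extension $v_i:U_i\to Y$ with $\|v_i\|\le d(\|p\|+C)$. The projections $p_i+v_i$ are uniformly bounded and agree on $E_n$, and so they define a projection on $U^n$.

Thus $\Pi_n\ne\varnothing$. Moreover $U^{n+1}\in\mathcal U_n$, so every element of $\Pi_n$ is a limit of restrictions of elements of $\Pi_{n+1}(U^{n+1})=\Pi_{n+1}$. Choose inductively $r_n\in\Pi_n$ with $\|r_{n+1}|_{E_n}-r_n\|<2^{-n}$. These operators converge pointwise on $\bigcup E_n$, and the limit extends to a projection on $Z$ of norm at most $C$.

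Finally, if $X$ is a $\mathcal K$-space, the middle space of any extension $0\to Y\to Z\to X\to0$ is isomorphic to a Banach space (the argument in \cite[Example~1(b)]{cc} is valid for any $Y$). If $X$ is also separable, the extension therefore splits.
\end{proof}

Theorem~\ref{scalar} excludes some spaces $Y$ altogether. Part (b) below removes the hypothesis that $X$ be a $\mathcal K$-space from the Banach space case of \cite[Theorem~3(b)]{cc}.

\begin{proposition}\label{AP}\
\begin{itemize}
\item[(a)] If $Y=W^*$ and $W$ has the approximation property, then $A(D,Y)=A_0(D,Y)$ for every convex set $D$.
\item[(b)] If $Y$ has the BAP and is complemented in its bidual, then $K(X,Y)=K_0(X,Y)$ for every Banach space $X$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $Y\ne0$ and that the constants on the right are finite.

(a) Identify $\mathfrak L(\ell_1(D),Y)$ with the bounded functions $D\to Y$, and let $r$ be the restriction map to $\mathfrak L(N,Y)$. If $\|r(g)\|\le1$, then $g$ is $2$-affine, hence within $2A_0(D,Y)+1$ of an element of $\ker r$. So $r$ has closed range. It is the adjoint of the natural map $N\hat\otimes_\pi W\to\ell_1(D)\hat\otimes_\pi W$, which is injective because $W$ has the approximation property \cite[Chapter~4]{ryan}. By the closed range theorem $r$ is onto. Every $1$-affine $f$ has $M(f)<\infty$, by Theorem~\ref{scalar} and (\ref{many}), so it is trivial by Lemma~\ref{lin}.

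(b) By Corollary~\ref{K0}, $X$ is a $\mathcal K$-space, and for such $X$ the finiteness of $K(X,Y)$ is \cite[Theorem~3(b)]{cc}.
\end{proof}

$\bigstar$ Zippin \cite{zippin} proved that an infinite-dimensional, separable, separably injective space is isomorphic to $c_0$. Together with Sobczyk's theorem and Theorem~\ref{nosingle}, this shows that a separable space $Y$ has $\Ext(X,Y)$ Hausdorff for all separable $\mathcal K$-spaces $X$ if and only if $Y$ is finite-dimensional or isomorphic to $c_0$.

$\bigstar$ Convexity enters the proof of Theorem~\ref{scalar} through the fact that sample means stay in $D$. It cannot be spared: for $0<p<1$, the quotient of $L_p$ by a line is a quasi-Banach $\mathcal K_0$-space which is not a $\mathcal K$-space \cite[Section~7]{cc}.

$\bigstar$ We have no characterization of the spaces that can occur in the second variable. In particular, we do not know whether $\Ext(X,Y)$ can be nonzero and Hausdorff when $X$ is a Banach space and $Y$ is reflexive. By Proposition~\ref{AP}, such a $Y$ must fail the approximation property.

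\section{Stability constants}\label{stab}

We close with the consequences for the problem in \cite{lp}. The convex sets on which it has a negative answer can be recognized by looking at real functions only.

\begin{theorem}\label{convex}
For a convex set $D$ the following are equivalent:
\begin{itemize}
\item[(a)] $A_0(D,Y)<\infty$ and $A(D,Y)=\infty$ for some Banach space $Y$.
\item[(b)] The same holds for some separable $\mathcal L_\infty$-space $Y$.
\item[(c)] $A_0(D,\R)<\infty$ and $\mathcal A_b(D)$ is infinite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem~\ref{scalar} and Example~\ref{ex}, (c) implies (b), which contains (a). Assume (a). Then $Y\neq0$ and $A(D,\R)=A_0(D,\R)\le A_0(D,Y)<\infty$, so $M(f)<\infty$ for every $1$-affine $f:D\to Y$. If $\mathcal A_b(D)$ were finite-dimensional, $N$ would be complemented in $\ell_1(D)$. Every such $f$ would then be trivial by Lemma~\ref{lin}, and $A(D,Y)=A_0(D,Y)$ would be finite.
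\end{proof}

Let $J(D,Y)$ and $J_0(D,Y)$ be defined as $A(D,Y)$ and $A_0(D,Y)$, using only $t=1/2$ in the notions of affine and $\delta$-affine function. The second Whitney constant is $w_2^Y(D)=\frac12J_0(D,Y)$. One has $A\le J\le2A$ \cite[Theorem~2.1]{lp} and $A_0\le J_0\le2A_0$ \cite[Section~8]{cc}, and $J=J_0$ whenever $J$ is finite. Hence Theorems~\ref{scalar} and~\ref{convex} give:

\begin{corollary}
$J(D,\R)=2w_2^{\R}(D)$ for every convex set $D$. There is a Banach space $Y$ with $w_2^Y(D)<\infty$ and $J(D,Y)=\infty$ if and only if $w_2^{\R}(D)<\infty$ and $\mathcal A_b(D)$ is infinite-dimensional.\hfill$\square$
\end{corollary}

\end{document}
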